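# Two-dimensional compressible MHD with large bulk viscosity: finite-energy data and a nearly sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global Hoff-type solutions of the planar compressible MHD equations with large bulk viscosity, allowing vacuum in the interior and at infinity. For an arbitrary bounded density, the velocity and magnetic field need only have some positive fractional regularity, of size $M$. The viscosity threshold is polynomial in the energy and of order $\sqrt{\log M\log\log M}$ in $M$. We show that order $\sqrt{\log M}$ is necessary for the accompanying density bound. Under a mild condition on the density, satisfied by all Hölder densities and Lipschitz patches, finite energy suffices and the threshold is independent of $M$.

## 1. Introduction and results

Consider the isentropic MHD equations in $\mathbb R^2$ with pressure $a\rho^\gamma$, $\gamma>1$, viscosities $\mu>0$ and $\lambda\ge-\mu$, resistivity $\nu>0$, and initial density $0\le\rho_0\le\hat\rho$. By a choice of units we take $a=\mu=\hat\rho=1$. With $\kappa=2+\lambda$, the system is
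$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma=\Delta u+(\kappa-1)\nabla\operatorname{div}u+B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
&B_t+u\cdot\nabla B-B\cdot\nabla u+B\operatorname{div}u=\nu\Delta B,\qquad \operatorname{div}B=0 .
\end{aligned}\tag{1.1}
$$
Let $\tilde\rho\in[0,1]$ be the far-field density. Write $\dot f=f_t+u\cdot\nabla f$ and
$$
d=\operatorname{div}u,\quad \omega=\partial_1u_2-\partial_2u_1,\quad q=\rho^\gamma-\tilde\rho^\gamma,\quad F=\kappa d-q,\quad G(\rho)=\rho\int_{\tilde\rho}^\rho\frac{\xi^\gamma-\tilde\rho^\gamma}{\xi^2}\,d\xi .
$$
We always assume
$$
0\le\rho_0\le1,\quad \rho_0\not\equiv0,\quad \operatorname{div}B_0=0,\quad E_0=\int\Big(\tfrac12\rho_0|u_0|^2+\tfrac12|B_0|^2+G(\rho_0)\Big)<\infty .
$$

### Previous results

Wang, Wu and Zhong [WWZ] assume $\tilde\rho>0$ and
$$
E_0+\|\nabla u_0\|_2^2+(1+\lambda)\|\operatorname{div}u_0\|_2^2+\nu\|\nabla B_0\|_2^2\le M .
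$$
They obtain a global weak solution with $\rho\le2$ and Hoff's regularity when
$$
\lambda\ge\exp\big\{(2+M)^{\exp\{C(1+E_0)^6\}}\big\}.\tag{1.2}
$$
In particular, $\operatorname{div}u_0$ must be very small.

For $B=0$, results of this type go back to Danchin and Mucha [DM2] on the torus and Liao and Zodji [LZ] in the plane. Lei and Xiong [LX] removed the restriction on $\operatorname{div}u_0$ and allowed $\tilde\rho=0$ under a moment condition on $\rho_0$. All these works require $\nabla u_0\in L^2$, with a threshold depending on its norm. That norm also enters the recent scaling-invariant smallness conditions of Xu and Zhong [XZ].

There are also results in critical Besov spaces, where the density is continuous: see [DM1] for nearly constant density and [CDP] for MHD. For the incompressible inhomogeneous Navier–Stokes equations, $L^2$ velocities are treated in [HSWZ].

### New results

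Put $V=(\sqrt\rho\,\dot u,\dot B,\nabla F,\nabla\omega,\nabla^2B)$. A *Hoff solution* is a distributional solution of (1.1) on $\mathbb R^2\times[0,\infty)$ with data $(\rho_0,\rho_0u_0,B_0)$ and $u\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$. It must satisfy the energy inequality and, for every $\tau>0$,
$$
\begin{gathered}
\rho\in L^\infty(\mathbb R^2\times(\tau,\infty)),\qquad \nabla\dot u,\nabla\dot B\in L^2(\tau,\infty;L^2),\\
\nabla u,\nabla B,V\in (L^2\cap L^\infty)(\tau,\infty;L^2).
\end{gathered}\tag{1.3}
$$
Set $E=2+E_0$. Set $\mathcal E=E$ if $B_0=0$, and $\mathcal E=E^2$ otherwise. For $\Lambda\ge0$ define
$$
\mathcal K(\Lambda)=\sqrt{Z\log Z},\qquad Z=\mathcal E\,(E+\Lambda).
$$
Finally let $[f]_s=\sup_{0<|x'|\le1}|x'|^{-s}\|f(\cdot+x')-f\|_2$. Then $[f]_s\le C\|f\|_{\dot H^s}$ and $[f]_1\simeq\|\nabla f\|_2$.

**Theorem 1 (arbitrary bounded density).** Let $0<s\le1$ and $M=2+[u_0]_s+[B_0]_s<\infty$. There is $K=K(\gamma,\nu,s)$ such that, if
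$$\kappa\ge K\,\mathcal K(\log M),$$
then (1.1) has a Hoff solution with $\rho\le2$. If $s=1$, then also
$$\nabla u,\nabla B,\sqrt t\,V\in L^\infty(0,1;L^2),\qquad V,\sqrt t\,\nabla\dot u,\sqrt t\,\nabla\dot B\in L^2(0,1;L^2).$$

**Theorem 2 (finite energy).** Suppose that, for some $\theta\in(0,1]$ and $k\ge1$,
$$
\frac1{\pi r^2}\int_{|x'-x|<r}\rho_0(x')\,dx'\ge\theta\rho_0(x)^k\quad\text{for a.e. }x\text{ and all }0<r\le1.\tag{N}
$$
There is $K=K(\gamma,\nu,k)$ such that, if
$$\kappa\ge K\,\mathcal K(\log(1/\theta)),$$
then (1.1) has a Hoff solution. Its density satisfies $\rho\le C(\kappa/t)^{1/\gamma}$ for $t\le2\kappa$ and $\rho\le2$ for $t\ge2\kappa$. Moreover, $\int_{\{\rho(t)>e^7\}}\rho^p\le C_pt$ for every $1\le p<\infty$.

Call the data *smooth* if $\tilde\rho>0$, $\inf\rho_0>0$ and $(\rho_0-\tilde\rho,u_0,B_0)\in H^\infty$. For smooth data, both proofs show that the unique smooth solution is global.

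Condition (N) holds for every uniformly $C^\alpha$ density, whatever its vacuum set, with $k=1+2/\alpha$. Indeed, $\rho_0\ge\rho_0(x)/2$ within distance $c\rho_0(x)^{1/\alpha}$ of $x$. It still holds after multiplying such a density by the indicator of a bounded Lipschitz domain or its complement. It also holds for any measurable density comparable to one of these.

**Proposition 3 (lower bound).** Let $\rho_0=\tilde\rho=1$, $B_0=0$ and $M\ge16$. There is $u_0\in C_c^\infty$ with $E_0\le1$ and $\|\nabla u_0\|_2\le M$ having the following property. If $\bar\rho\ge2$ and the smooth solution exists on $[0,1]$ with $\rho\le\bar\rho$, then $\kappa\ge c(\gamma,\bar\rho)\sqrt{\log M}$.

**Corollary 4 (incompressible limit).** Fix data as in either theorem and let $\kappa\to\infty$. Along a subsequence,
$$(\rho,\sqrt\rho\,u,B)\to(\varrho,\sqrt\varrho\,v,b)\quad\text{in }L^2_{\rm loc}(\mathbb R^2\times[0,\infty)).$$
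The limit is a weak solution of the inhomogeneous incompressible MHD equations with data $(\rho_0,\rho_0u_0,B_0)$, the momentum equation being tested against divergence-free fields. It satisfies $\sup_{t>0}t\|(\nabla v,\nabla b)\|_2^2<\infty$.

**What is new.** To my knowledge, the following are new even for $B=0$.

- Theorem 1 lowers the regularity from $H^1$ to any $H^s$, $s>0$, for arbitrary bounded densities. It allows $\tilde\rho=0$ without moments. As in [LX], $\operatorname{div}u_0$ need not be small.
- For fixed $M$, the threshold (1.2) becomes $E^{3/2}\sqrt{\log E}$, or $E\sqrt{\log E}$ if $B_0=0$.
- For fixed energy, it becomes $\sqrt{\log M\log\log M}$. By Proposition 3, this is optimal up to the factor $\sqrt{\log\log M}$.
- Theorem 2 gives global regularity with a threshold that depends on $(u_0,B_0)$ only through the energy. By Proposition 3, no $M$-independent bound on $\sup\rho$ is true in this regime.

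We do not prove uniqueness for rough data, optimality of the powers of $E$, or Theorem 2 without (N). Corollary 4 covers more data than the limit theorem of [WWZ], but with a weaker mode of convergence.

**Method and credit.** We use Hoff's two energy estimates [H], treating the Jacobian term as in [HL, LZ, LX] and adding the $L^4$ estimate for $B$ as in [WWZ]. Dividing such inequalities by the energy is due to Huang and Li [HL]. Fan, Jiang, Li and Lü [FJLL] combine this with logarithmic interpolation to bound $\int\|F\|_\infty dt$ for density-dependent viscosity.

Our key estimate bounds this integral over $[Te^{-N},T]$ by a multiple of $\sqrt{E+N}$, using only the energy and allowing a small set of arbitrarily high density. It yields a Gaussian tail for $\log\rho$, which in turn keeps that set small.

## 2. Preliminaries

Write $\|\cdot\|=\|\cdot\|_2$, and let $\mathcal B_r(x)$ denote a disc. Constants $c,C$ depend only on $\gamma,\nu$ and on $s$ or $k$. Since $E\ge2$, constants and powers of $E$ can be absorbed into $e^{CE}$. Let $\phi_r$ be a standard mollifier.

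We use the classical local theory ([K]; see also [WWZ, Lemma 2.1]). Smooth data generate a unique maximal solution with $(\rho-\tilde\rho,u,B)\in C([0,T^*);H^\infty)$ and positive density. If $T^*<\infty$, then $\|(\rho-\tilde\rho,u,B)\|_{H^2}+\|1/\rho\|_\infty$ is unbounded.

We also use
$$
\Big|\int f\det\nabla u\Big|\le C\|\nabla f\|\|\nabla u\|^2,\qquad
\|f_1+f_2\|_4^2\le C\big(\|f_1+f_2\|\|\nabla f_1\|+\|f_2\|_4^2\big).\tag{2.1}
$$
The first inequality follows from [CLMS] and $\dot H^1\subset BMO$. For the second, write $f=f_1+f_2$ as $f*\phi_r+(f_1-f_1*\phi_r)+(f_2-f_2*\phi_r)$. This gives $\|f\|_4\le Cr^{-1/2}\|f\|+Cr^{1/2}\|\nabla f_1\|+2\|f_2\|_4$, and we optimize in $r$.

In Sections 2–6 the solution is smooth, its energy is at most $E$, and $\kappa\ge E$. Put
$$w=\dot u,\qquad z=\dot B,\qquad \mathbb T=B\otimes B-\tfrac12|B|^2I,\qquad \nabla^\perp=(-\partial_2,\partial_1).$$
Then
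$$
\rho w=\nabla F+\nabla^\perp\omega+\operatorname{div}\mathbb T,\qquad z=\nu\Delta B+B\cdot\nabla u-Bd,\qquad \dot q=-\gamma\rho^\gamma d.\tag{2.2}
$$
The energy is nonincreasing, and
$$
g:=\|\omega\|^2+\kappa\|d\|^2+\nu\|\nabla B\|^2\ge\|\nabla u\|^2,\qquad \int_0^{T^*}g\le E .
$$

Define
$$\Phi(\sigma,t)=\frac1\kappa\int_\sigma^t\|F\|_\infty .$$
The function $\xi=\rho^{-\gamma}$ satisfies $\dot\xi=\gamma\xi d\ge\frac\gamma\kappa\big(1-(1+\|F\|_\infty)\xi\big)$. Hence, along trajectories,
$$\xi(t)\ge e^{-\gamma\Phi(\sigma,t)}\big(e^{-\gamma\tau}\xi(\sigma)+1-e^{-\gamma\tau}\big),\qquad \tau=(t-\sigma)/\kappa .$$
Consequently
$$
\rho(t)\le e^{\Phi(0,t)},\qquad \rho(t)\le e^{\Phi(\sigma,t)}\big(1-e^{-(t-\sigma)/\kappa}\big)^{-1/\gamma}.\tag{2.3}
$$
Since $e^{1/10}/(1-e^{-1})<7/4$, we have in particular
$$
\Phi(t-\kappa,t)\le\tfrac1{10}\quad\Longrightarrow\quad\rho(t)\le\tfrac74.\tag{2.4}
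$$

## 3. Estimates on a time window

Let
$$S(t)=\{\rho(t)>e^7\},\qquad m(t)=\int_{S(t)}\rho^{4\gamma}.$$
A *window* is a compact subinterval of $[0,T^*)$ of length $0<T\le4\kappa$. In this section time is measured from its left endpoint. The window is *admissible* if
$$m(t)\le\kappa^{-1}e^{-C_0E}\,t\quad\text{on }[0,T],$$
where $C_0\ge1$ is fixed in Lemma 5.

Fix an admissible window, so that $m\le1$. We have $q^2\le CG(\rho)$ for $\rho\le e^7$, uniformly in $\tilde\rho\in[0,1]$. Therefore
$$\|q\|^2+\|q\|_4^4\le CE.$$

Let $h$ be any number with
$$
\int_0^T(g+\|B\|_4^4)\,dt+\frac{ET}\kappa\le h\le C_1\mathcal E.\tag{3.1}
$$
Since $\|B\|_4^4\le CE\|\nabla B\|^2$, we can fix $C_1\ge1$ so that $h=C_1\mathcal E$ is always allowed. We use this value unless stated otherwise. Define
$$
\begin{aligned}
A&=\|\omega\|^2+\kappa^{-1}\|F\|^2+2\int\mathbb T:\nabla u+\|\nabla B\|^2+C_2\|B\|_4^4+h/T,\\
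D&=\|\sqrt\rho\,w\|^2+\|\nabla^2B\|^2+\||B||\nabla B|\|^2+A/T,\\
y&=\|\sqrt\rho\,w\|^2+\|z\|^2,\qquad Y=y+A^2+A/T,\qquad H=\|\nabla w\|^2+\|\nabla z\|^2 .
\end{aligned}
$$
Note that $\kappa^{-1}\|q\|^2\le Ch/T$. For a sufficiently large fixed $C_2$, we thus have
$$
A\simeq g+\|B\|_4^4+h/T,\qquad \|F\|^2+E\le C\kappa A,\qquad \int_0^TA\le Ch.\tag{3.2}
$$

**Elliptic bounds.** Put $F_2=\Delta^{-1}\operatorname{div}(1_S\rho w)$ and $F_1=F-F_2$. Split $\omega$ in the same way, using the curl. We have $\|1_S\rho w\|_{4/3}\le m^{1/4}D^{1/2}$. So (2.2) and the Hardy–Littlewood–Sobolev inequality give
$$
\|\nabla F_1\|+\|\nabla\omega_1\|\le CD^{1/2},\qquad \|F_2\|_4+\|\omega_2\|_4\le Cm^{1/4}D^{1/2}.\tag{3.3}
$$
With $U=(AD)^{1/2}+m^{1/2}D$, it follows that
$$
\begin{gathered}
\|\nabla u\|_4^2+\kappa^{-1/2}\|F\|_4^2+\kappa^{-3/2}\|q\|_4^2\le CU,\\
\|\nabla B\|_4^2+\|B\|_8^4\le C(AD)^{1/2},\qquad \|B\|_\infty\le C(AD)^{1/6}.
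\end{gathered}\tag{3.4}
$$
For the first line, use (2.1), the div–curl estimate, and $\|q\|_4^4\le CE^2\le C\kappa^2A^2\le C\kappa^3AD$. For the second, apply Ladyzhenskaya's inequality to $\nabla B$ and $|B|^2$, and use $\|B\|_\infty\le C\|B\|_4^{2/3}\|\nabla^2B\|^{1/3}$.

**Lemma 5.** If $C_0$ is large enough, then on every admissible window $mA\le1$, $Y\simeq D+A^2$, and
$$A'+cD\le C(g+1/T)A,\tag{3.5}$$
$$Y'+cH\le C\kappa^3Y^2/A,\tag{3.6}$$
$$\sup_{[0,T]}tA+\int_0^TtY\,dt\le he^{CE}.\tag{3.7}$$

*Proof. First-order estimate.* Multiply the first equation of (2.2) by $w$. Use
$$\operatorname{div}w=\dot d+d^2-2\det\nabla u,\qquad \operatorname{curl}w=\dot\omega+\omega d,\qquad \nabla w=(\nabla u)^{\cdot}+O(|\nabla u|^2).$$
This gives
$$
\begin{aligned}
&\frac12\frac d{dt}\Big(\|\omega\|^2+\frac{\|F\|^2}\kappa+2\int\mathbb T:\nabla u\Big)+\|\sqrt\rho\,w\|^2\\
&\quad=2\int F\det\nabla u-\frac12\int\Big(\omega^2+\frac{F^2}\kappa\Big)d+\frac1\kappa\int F(\gamma\rho^\gamma-q)d\\
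&\qquad+O\Big(\int|B|^2|\nabla u|^2+|B||\nabla u||\nabla^2B|\Big).
\end{aligned}\tag{3.8}
$$
Testing the induction equation with $-\Delta B$ and $|B|^2B$ gives
$$
\begin{aligned}
&\frac d{dt}\big(\|\nabla B\|^2+C_2\|B\|_4^4\big)+c\big(\|\nabla^2B\|^2+\||B||\nabla B|\|^2\big)\\
&\quad\le C\int|\nabla u|\big(|\nabla B|^2+|B|^4+|B||\nabla^2B|\big).
\end{aligned}\tag{3.9}
$$
By (2.1), (3.3) and $g\le CA$,
$$\Big|\int F\det\nabla u\Big|\le CD^{1/2}g+C\|F_2\|_4\|\nabla u\|_4\,g^{1/2}\le Cg^{1/2}U .$$
The pressure term in (3.8) is at most
$$C\kappa^{-1}\|d\|\big(\|F\|+\|F\|_4\|q\|_4\big)\le CA/\kappa+Cg^{1/2}U.$$
Also $\int|B||\nabla u||\nabla^2B|\le Cg^{1/2}A^{1/6}D^{2/3}$. Every remaining term is at most $Cg^{1/2}U$, by (3.4). Young's inequality now gives
$$A'+2cD\le C(g+1/T)A+C(mA)^{1/2}D.$$
So (3.5) holds as long as $mA\le\delta$, for a fixed $\delta\in(0,1]$.

As long as $e^{-C_0E}tA\le\delta$, we may therefore multiply (3.5) by $t$ and apply Gronwall's lemma and (3.2). We obtain
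$$tA(t)+\int_0^t\tau D\,d\tau\le he^{CE},$$
with $C$ independent of $C_0$. Choose $C_0$ so that $C_1E^2e^{(C-C_0)E}\le\delta/2$ for all $E\ge2$. By continuity, these bounds hold on all of $[0,T]$.

Next, for any $\epsilon>0$,
$$\|z-\nu\Delta B\|^2+\||B||\nabla B|\|^2\le C\|B\|_\infty^2A\le CA^{4/3}D^{1/3}\le\epsilon D+C_\epsilon A^2 .$$
Hence $Y\simeq D+A^2$. Since $\int tA^2\le Ch\sup tA$, (3.7) follows.

*Second-order estimate.* The operator $\mathcal Df=f_t+\operatorname{div}(uf)$ satisfies $\mathcal D\partial_jf=\partial_j\mathcal Df-\partial_i(f\partial_ju_i)$. Applying it to the momentum and induction equations gives
$$
\begin{aligned}
\rho\dot w&=\Delta w+(\kappa-1)\nabla\operatorname{div}w+\operatorname{div}O\big(\kappa|\nabla u|^2+(1+|q|+|B|^2)|\nabla u|+|B||z|\big),\\
\mathcal Dz&=\nu\Delta z+\operatorname{div}O(|\nabla u||\nabla B|)+O\big(|z||\nabla u|+|B||\nabla w|+|B||\nabla u|^2\big).
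\end{aligned}
$$
Test these equations with $w$ and $z$. Use $\int(|B|^2+|\nabla u|)|z|^2\le CA^{1/2}\|z\|\|\nabla z\|$. We obtain
$$
y'+cH\le C\big(\kappa^2\|\nabla u\|_4^4+\|\nabla B\|_4^4+\|B\|_8^8+g+\|q\|_4^4+Ay\big).\tag{3.10}
$$
The right side is at most $C(\kappa^2U^2+\kappa A+Ay)$. Since $mA\le1$ and $A^2\le Y$, we have $U^2+Ay\le CY^2/A$. Since $A\le4\kappa Y$, we have $\kappa A\le16\kappa^3Y^2/A$. Finally, (3.5) gives $(A^2+A/T)'\le CY^2/A$. This proves (3.6). ∎

Let $N\ge0$ and $\sigma=Te^{-N}$. By (3.7), there is $\sigma'\in[\sigma/2,\sigma]$ with
$$A(\sigma')\le he^{CE}/\sigma,\qquad Y(\sigma')\le he^{CE}/\sigma^2.$$
Also $A(T)\ge ch/T$ and $Y(T)\ge ch/T^2$. Divide (3.5) by $A$ and (3.6) by $Y$, and integrate over $[\sigma',T]$. Using $\int A\le CE^2\le C\kappa E$, we get successively
$$
\int_{\sigma'}^T\frac DA\le C(E+N),\qquad\int_{\sigma'}^T\frac YA\le C\kappa(E+N),\qquad\int_{\sigma'}^T\frac HY\le C\kappa^4(E+N).\tag{3.11}
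$$
The same integration, stopped at an intermediate time, bounds $Y$. Thus
$$
\sup_{[\sigma,T]}Y+\int_\sigma^TH\le C(\kappa,E,\sigma).\tag{3.12}
$$

**Lemma 6 (key estimate).** Let $W=m^{1/4}\|\rho w\|_{L^4(S)}$. On an admissible window, with $\sigma=Te^{-N}$,
$$\int_\sigma^T\|F\|_\infty\le C\sqrt{h(E+N)\log\kappa}+C\int_\sigma^TW .$$

*Proof.* We split scales as in the Brezis–Gallouet inequality. The field
$$\Gamma_R(x)=\frac{x}{2\pi|x|^2}\Big(1-\frac{|x|^2}{R^2}\Big)_+$$
is a gradient, and $\operatorname{div}\Gamma_R=\delta_0-(\pi R^2)^{-1}1_{\mathcal B_R(0)}$. Convolving (2.2) with it gives
$$|F(x)|\le\frac{C\|F\|}R+C\int_{\mathcal B_R(x)}\frac{\rho|w|+|B||\nabla B|}{|x-x'|}\,dx'.$$
Choose $R=\kappa(A/Y)^{1/2}$ and $r=\kappa^{-2}(A/Y)^{1/2}$. Then $\|F\|/R\le C\kappa^{-1/2}Y^{1/2}$.

By Hölder's inequality and rearrangement, $1_S\rho|w|$ contributes at most $C|S|^{1/4}\|\rho w\|_{L^4(S)}\le CW$. We may now replace $\rho$ by the bounded function $\rho_1=\rho1_{S^c}$.

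The annulus $r<|x-x'|<R$ contributes at most $C(D\log\kappa)^{1/2}$, by Cauchy–Schwarz.

On $\mathcal B=\mathcal B_r(x)$, the magnetic term contributes at most
$$Cr^{1/2}\|B\|_\infty\|\nabla B\|_4\le C\kappa^{-1}A^{2/3}Y^{1/6}\le C\kappa^{-1}Y^{1/2}.$$
Let $\bar w$ be the mean of $w$ on $\mathcal B$. Then $\|w-\bar w\|_{L^4(\mathcal B)}\le Cr^{1/2}H^{1/2}$, so $\rho_1|w-\bar w|$ contributes at most $CrH^{1/2}$. Since $\rho_1$ is bounded, rearrangement and Poincaré's inequality give
$$|\bar w|\int_{\mathcal B}\frac{\rho_1\,dx'}{|x-x'|}\le C|\bar w|\Big(\int_{\mathcal B}\rho_1\Big)^{1/2}\le C\big(D^{1/2}+rH^{1/2}\big).$$
This step needs no lower bound on the local mass.

Altogether,
$$\|F\|_\infty\le CA^{1/2}\Big(\log\kappa\,\frac DA+\frac1\kappa\frac YA+\frac1{\kappa^4}\frac HY\Big)^{1/2}+CW .$$
Integrate, and use Cauchy–Schwarz with (3.2) and (3.11). ∎

Set $\varepsilon=C_3\kappa^{-1}\sqrt{\mathcal E\log\kappa}$, with $C_3$ large and fixed. On an admissible window, Lemma 6 gives
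$$\Phi(Te^{-N},T)\le\varepsilon\sqrt{E+N}\qquad\text{if }\int_{Te^{-N}}^TW\le\sqrt{E+N},\tag{3.13}$$
$$\Phi(T/e,T)\le\varepsilon\sqrt{hE}\qquad\text{if }m\equiv0\text{ and }h\text{ satisfies (3.1)}.\tag{3.14}$$

Suppose $\kappa\ge K\mathcal K(\Lambda)$ with $K\ge2$. Then $\kappa\ge E$ and $\mathcal E\le Z^{2/3}\le\kappa^{4/3}$. Since $\kappa^{-2}\log\kappa$ is decreasing,
$$
\varepsilon^2(E+\Lambda+\log\kappa)\le C_3^2\Big(\frac{1+\log K}{K^2}+\frac{\log^2\kappa}{\kappa^{2/3}}\Big).\tag{3.15}
$$
This is as small as we wish when $K$ is large. In particular, we may assume $\varepsilon\sqrt{E+1}\le1/10$. Applying (3.13) on the window $[t-2\kappa,t]$, and then (2.4), we obtain
$$
\rho\le2\text{ on }[t-2\kappa,t]\quad\Longrightarrow\quad\rho(t)\le\tfrac74.\tag{3.16}
$$

## 4. The density bound in Theorem 1

Assume $[u_0]_s+[B_0]_s\le M$, where $M\ge2$.

**Lemma 7.** If $T\le1$ and $\rho\le2$ on $[0,T]$, then
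$$\int_0^T(g+\|B\|_4^4)+\frac{ET}\kappa\le QT^{s/3},\qquad Q=\kappa M^2e^{CE}.$$

*Proof.* Put $r=T^{1/6}$, $v=u_0*\phi_r$ and $\beta_0=B_0*\phi_r$. Then
$$\|u_0-v\|+\|B_0-\beta_0\|\le Mr^s,\qquad \|\beta_0\|_\infty\le CE^{1/2}r^{-1},$$
$$\|\nabla v\|+\|\nabla v\|_\infty+\|\nabla\beta_0\|\le CMr^{-2}.$$
Solve $\dot\beta=\nu\Delta\beta$ with $\beta(0)=\beta_0$. The maximum principle gives $\|\beta\|_\infty\le\|\beta_0\|_\infty$. Energy estimates and Ladyzhenskaya's inequality give
$$\frac d{dt}\|\nabla\beta\|^2\le Cg\|\nabla\beta\|^2,$$
$$\frac d{dt}\|B-\beta\|^2+\nu\|\nabla(B-\beta)\|^2\le Cg\|B-\beta\|^2+\|\beta\|_\infty^2 .$$
Therefore
$$\int_0^T\big(\|\nabla B\|^2+\|B\|_4^4\big)\le e^{CE}M^2(r^{2s}+Tr^{-4}).$$

Next let $\mathcal R=\int\rho|u-v|^2$, so that $\mathcal R'=2\int\rho(u-v)\cdot(w-u\cdot\nabla v)$. The momentum equation and Young's inequality give
$$\mathcal R'+\|\omega\|^2+\kappa\|d\|^2\le\mathcal R+C\big(E+\|B\|_4^4+\kappa\|\nabla v\|^2+E\|\nabla v\|_\infty^2\big).$$
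Apply Gronwall's lemma and note that $r^{2s}+Tr^{-4}\le2T^{s/3}$. ∎

Suppose $\rho\le2$ on $[0,t]$, with $t\le2\kappa$. Then $m=0$, so every window in $[0,t]$ is admissible. Put $t_1=Q^{-3/s}$. On $[0,T]$ with $T\le\min(t,t_1)$, Lemma 7 allows $h=(T/t_1)^{s/3}$. Summing (3.14) over $T=e^{-j}\min(t,t_1)$, $j\ge0$, gives
$$\Phi(0,\min(t,t_1))\le C\varepsilon\sqrt E.$$
If $t>t_1$, apply (3.13) on $[0,t]$ with $N=\log(t/t_1)$. In all cases,
$$\Phi(0,t)\le C\varepsilon\sqrt{E+\log M+\log\kappa}\le\tfrac1{10},$$
by (3.15), when $K$ is large. So $\rho(t)\le e^{1/10}$, by (2.3).

For $t\ge2\kappa$ we use (3.16). By continuity, $\rho\le7/4$ on $[0,T^*)$.

## 5. The density bound in Theorem 2

Assume (N). Let $X(t,\alpha)$ be the flow of $u$. Define the compression ratio $\zeta$ by
$$\rho(t,x)=\rho_0(\alpha)\,\zeta(t,x),\qquad x=X(t,\alpha).$$
Then $\rho\le\zeta$, $(\log\zeta)^{\cdot}=-\operatorname{div}u$, and $d\alpha=\zeta\,dx$.

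Let $p_0=4\gamma+2k+2$. Choose a continuous function $\psi$ with $\xi^{p_0}1_{\xi>e^7}\le\psi(\xi)\le\xi^{p_0}1_{\xi>e^6}$. Put
$$\tilde m(t)=\int\psi(\zeta)\,dx\ge m(t),\qquad \eta=(\theta/\kappa)^8e^{-C_4E},$$
where $C_4\ge C_0$ is chosen below. The function $\tilde m$ is continuous and vanishes for small $t$.

**Lemma 8.** Let $K$ be large. If $T\le4\kappa$ and $\tilde m(t)\le\eta t$ on $[0,T]$, then $\tilde m(T)\le\eta T/2$.

*Proof.* The window $[0,T]$ is admissible.

*Step 1: dense points have mass nearby.* By (3.4), (3.7) and Hölder's inequality,
$$\int_0^t\|\nabla u\|_4\le e^{CE}\int_0^t\big(\tau^{-1/2}(\tau D)^{1/4}+\tau^{-1/4}(\tau D)^{1/2}\big)d\tau\le e^{CE}t^{1/4}.$$
Morrey's inequality gives $\frac d{dt}|X(t,\alpha)-X(t,\alpha')|^{1/2}\le C\|\nabla u\|_4$. Thus the flow maps $\mathcal B_{\sqrt t}(\alpha)$ into $\mathcal B_\ell(X(t,\alpha))$, where $\ell=e^{CE}\sqrt t$.

If $x=X(t,\alpha)\in S(t)$, then $\rho_0(\alpha)\ge1/\zeta(t,x)$. Conservation of mass and (N) give
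$$
\int_{\mathcal B_\ell(x)}\rho\ge\theta\min(1,t)\,\zeta(t,x)^{-k}\ge\frac{\theta t}{4\kappa}\,\zeta(t,x)^{-k}.\tag{5.1}
$$

*Step 2: $W$ is negligible.* Let $w_\ell(x)$ be the mean of $w$ on $\mathcal B_\ell(x)$. Since $m\le\ell^2$, we have $\int_{\mathcal B_\ell(x)}\rho^2\le C\ell^2$. The Sobolev–Poincaré inequality then gives
$$|w_\ell(x)|\Big(\int_{\mathcal B_\ell(x)}\rho\Big)^{1/2}\le D^{1/2}+C\ell H^{1/2}.$$
Also $\|w-w_\ell\|_8\le C\|\Gamma_\ell\|_{8/5}\|\nabla w\|\le C\ell^{1/4}H^{1/2}$. By (5.1) and $p_0\ge\max(8,4+2k)$,
$$\|\rho w\|_{L^4(S)}\le C\tilde m^{1/8}\ell^{1/4}H^{1/2}+C\tilde m^{1/4}\Big(\frac\kappa{\theta t}\Big)^{1/2}\big(D^{1/2}+\ell H^{1/2}\big).$$
Hence
$$W\le\eta^{3/8}(\kappa/\theta)^{1/2}e^{CE}\big(D^{1/2}+(tH)^{1/2}\big).$$
Write $D=A\cdot(D/A)$ and $tH=tY\cdot(H/Y)$. Then (3.2), (3.7) and (3.11) give
$$\int_{Te^{-N}}^TW\le\eta^{3/8}\kappa^{5/2}\theta^{-1/2}e^{CE}\sqrt{E+N}\le\sqrt{E+N}.$$
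The last inequality fixes $C_4$, on which the preceding constants do not depend. By (3.13),
$$
\Phi(Te^{-N},T)\le\varepsilon\sqrt{E+N}\qquad\text{for all }N\ge0.\tag{5.2}
$$

*Step 3: few particles are compressed early.* Suppose $\zeta(\sigma,X(\sigma,\alpha))>e$. Integrate along this trajectory up to the first time at which $\zeta=e$. Cauchy–Schwarz gives
$$1\le\sigma\int_0^\sigma\big(|\operatorname{div}u|^2\,1_{\zeta\le e}\big)(t,X(t,\alpha))\,dt.$$
Now integrate in $\alpha$, using $d\alpha=\zeta\,dx$ and $\int\|\operatorname{div}u\|^2dt\le E/\kappa\le1$. We get
$$
\big|\{\alpha:\zeta(\sigma,X(\sigma,\alpha))>e\}\big|\le3\sigma.\tag{5.3}
$$

*Step 4: a Gaussian tail.* For an integer $j\ge1$, take $N=j^2/\varepsilon^2-E\ge0$ and $\sigma=Te^{-N}$. Since $q\ge-1$, we have $(\log\zeta)^{\cdot}\le(\|F\|_\infty+1)/\kappa$. By (5.2), $\log\zeta$ increases by at most $j+4$ along any trajectory during $[\sigma,T]$. So (5.3) gives
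$$\big|\{\alpha:\log\zeta(T,X(T,\alpha))>5+j\}\big|\le3T\,e^{E-j^2/\varepsilon^2}.$$
For every $1\le p<\infty$, it follows that
$$
\int_{\{\zeta(T)>e^6\}}\zeta^p\,dx\le3T\sum_{j\ge1}e^{p(6+j)+E-j^2/\varepsilon^2}\le C_pT\,e^{E-1/\varepsilon^2}.\tag{5.4}
$$
Take $p=p_0$. By (3.15) with $\Lambda=\log(1/\theta)$, the right side is at most $\eta T/2$ when $K$ is large. ∎

By continuity, (5.2) and (5.4) hold for all $T\le4\kappa$ with $T<T^*$. Estimate (5.4) gives the $L^p$ bounds in Theorem 2.

Moreover, $\Phi(T/2,T)\le1/10$. So (2.3) gives $\rho(T)\le C(\kappa/T)^{1/\gamma}$, and (2.4) gives $\rho(T)\le7/4$ for $2\kappa\le T\le4\kappa$. By (3.16) and continuity, $\rho\le7/4$ at all later times.

## 6. Global smooth solutions and uniform bounds

**Continuation.** Suppose $T^*<\infty$ in either setting, and put $t_0=0$ if $T^*\le4\kappa$ and $t_0=T^*-2\kappa$ otherwise. The windows $[t_0,t]$, $t<T^*$, are admissible, and (3.13) applies to them. Thus, near $T^*$, the density is bounded and $\|F\|_\infty$ is integrable. Hence $1/\rho$ is bounded too. By (3.12), $w\in L^\infty L^2\cap L^2H^1$ and $B\in L^\infty H^2$.

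The rest is the usual Beale–Kato–Majda argument, with constants depending on the solution. For $r=2,4$,
$$\frac d{dt}\|\nabla\rho\|_r\le C\big(\|\nabla u\|_\infty\|\nabla\rho\|_r+\|\nabla^2u\|_r\big),\qquad\|\nabla^2u\|_r\le C(1+\|w\|_r+\|\nabla\rho\|_r).$$
Since $\|d\|_\infty+\|\omega\|_\infty\le C(1+\|w\|_4)$, we also have
$$\|\nabla u\|_\infty\le C(1+\|w\|_4)\log(e+\|\nabla^2u\|_4).$$
The logarithmic Gronwall lemma gives $\nabla\rho\in L^\infty(L^2\cap L^4)$, $\nabla u\in L^1L^\infty$ and $u\in L^\infty H^2$. Finally,
$$\frac d{dt}\|\nabla^2\rho\|\le C\big(\|\nabla u\|_\infty\|\nabla^2\rho\|+\|\nabla^2u\|_{H^1}\big),\qquad\|\nabla^2u\|_{H^1}\le C(1+\|w\|_{H^1}+\|\nabla^2\rho\|).$$
So $\|\nabla^2\rho\|$ is bounded. This contradicts the local theory, and hence $T^*=\infty$.

**The bounds (1.3).** Now constants may depend on $\kappa,E,\tau$, but not on $\tilde\rho$, $\inf\rho_0$ or higher norms. By (3.12) and (2.2), the $L^\infty$-in-time bounds in (1.3) hold, and the $L^2$-in-time bounds hold on bounded intervals. It remains to integrate over $t\ge2\kappa$, where $\rho\le2$.

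Let $D_0=\|\sqrt\rho\,w\|^2+\|\nabla^2B\|^2+\||B||\nabla B|\|^2$. Then $\|\nabla F\|^2+\|\nabla\omega\|^2\le CD_0$, and $g$, $D_0$, $\|F\|$, $\|B\|_\infty$ are bounded. So every term on the right of (3.8) and (3.9), except the pressure term, is at most $C(g+(gD_0)^{1/2})$. The pressure term equals
$$O(g)-\kappa^{-1}\int(\gamma\rho^\gamma-q)\,q\operatorname{div}u .$$
For $\varphi\in C([0,2])$, put $G_\varphi(\rho)=\rho\int_{\tilde\rho}^\rho\varphi(\xi)q(\xi)\xi^{-2}d\xi$. Then
$$|G_\varphi|\le\|\varphi\|_\infty G,\qquad\frac d{dt}\int G_\varphi(\rho)=-\int\varphi\,q\operatorname{div}u .$$
With $\varphi=\gamma\rho^\gamma-q$, the pressure term is $O(g)$ plus the derivative of a bounded quantity. Hence $\int_{2\kappa}^\infty D_0\le C$.

With $\varphi=q^2$ and $\kappa\operatorname{div}u=q+F$, we get
$$\int_{2\kappa}^\infty\|q\|_4^4\le C+C\int_{2\kappa}^\infty\|F\|_4^4\le C.$$
The right side of (3.10) is at most $C(g+D_0+\|q\|_4^4)$, so $\int_{2\kappa}^\infty H\le C$. This proves (1.3).

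If $s=1$ in Theorem 1, then $A(0)\le C(\kappa,E,M)$ on the window $[0,1]$. Thus (3.5) bounds $\sup A+\int_0^1Y$. Multiplying (3.6) by $t$ and applying Gronwall's lemma then bounds $\sup tY+\int_0^1tH$.

## 7. Rough data and the incompressible limit

**Approximation.** Choose $u_0^n\in C_c^\infty$ with $\sqrt{\rho_0}\,u_0^n\to\sqrt{\rho_0}\,u_0$ in $L^2$. In Theorem 1 we can also ensure $[u_0^n]_s\le[u_0]_s+1$, as follows.

1. Project the values of $u_0$ onto a large disc.
2. Multiply by a logarithmic cutoff $\chi$ with $\|\nabla\chi\|$ small, using $[\chi f]_s\le[f]_s+\|f\|_\infty\|\nabla\chi\|$.
3. Mollify.

Then put
$$B_0^n=B_0*\phi_{1/n},\qquad\rho_0^n=\max(\rho_0,\delta_n)*\phi_{\delta_n},\qquad\tilde\rho_n=\max(\tilde\rho,\delta_n),$$
with $\delta_n\to0$ sufficiently fast. These data are smooth. Taking the maximum with $\delta_n$ preserves (N) and does not increase the potential energy. By Jensen's inequality, the same is true of mollification. The energies are therefore at most $E_0+o(1)$, and Sections 4–6 give global solutions with bounds independent of $n$.

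**Compactness of $u^n$ and $B^n$.** On bounded time intervals, $\rho^n$ is bounded in $L^\infty_tL^p_{\rm loc}$ for every $p<\infty$. Let $\chi_R$ be a standard cutoff at scale $R$. The continuity equation gives
$$\Big|\frac d{dt}\Big(\int\rho^n\chi_R^2\Big)^{1/2}\Big|\le\frac{C\sqrt E}R .$$
Since $\rho_0\not\equiv0$, every sufficiently large disc contains a uniformly positive mass on $[0,T]$. Poincaré's inequality then gives
$$\|f\|_{L^2(\mathcal B_R(0))}\le C_{R,T}\big(\|\sqrt{\rho^n}f\|+\|\nabla f\|\big).$$
Thus $u^n$ is bounded in $L^2(0,T;H^1_{\rm loc})$. On $[\tau,T]$, the fields $u^n,B^n$ are bounded in $L^\infty W^{1,4}_{\rm loc}$, and their time derivatives are bounded in $L^2L^2_{\rm loc}$. A subsequence converges locally uniformly for $t>0$.

The products $\rho^nu^n$, $\rho^nu^n\otimes u^n$, $u^n\otimes B^n$ and $B^n\otimes B^n$ are bounded in $L^2(0,T;L^1_{\rm loc})$. So they do not concentrate at $t=0$.

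**Compactness of $\rho^n$.** We use a variant of Lions' argument [L]. By the continuity equation and
$$\partial_t\sqrt{\rho^n}+\operatorname{div}(\sqrt{\rho^n}\,u^n)=\tfrac12\sqrt{\rho^n}\operatorname{div}u^n,$$
we may assume that $\rho^n\to\rho$ and $\sqrt{\rho^n}\to\varsigma$ in $C([0,T];L^p_{\rm loc}\text{-weak})$. They then converge in $C([0,T];H^{-1}_{\rm loc})$.

Since $F^n$ is bounded in $L^2(\tau,T;H^1)$, the weak limit of $\sqrt{\rho^n}F^n$ is the product of the weak limits. Since $\sqrt\xi$ and $\xi^\gamma$ are both increasing, the weak limit of $\sqrt{\rho^n}(\rho^n)^\gamma$ is at least the product of the weak limits. Hence, for $t>0$,
$$\varsigma_t+\operatorname{div}(\varsigma u)=\tfrac12\varsigma\operatorname{div}u+f,\qquad0\le f\in L^2_{\rm loc}.$$
Here $\varsigma$ is locally bounded and $u\in L^2H^1_{\rm loc}$. So the DiPerna–Lions commutator lemma [DL] allows multiplication by $2\varsigma$. The function $\varpi=\rho-\varsigma^2$ therefore satisfies
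$$0\le\varpi\le\rho,\qquad\varpi_t+\operatorname{div}(\varpi u)\le0.$$

Let $I(t)=\int\varpi\chi_R^2$. Weak continuity of $\rho$ and $\varsigma$, with lower semicontinuity of the norm, gives $I(t)\to0$ as $t\to0$. Since $\varpi\le\rho$, we have $I'\le CR^{-1}\sqrt{EI}$. Thus $I(t)\le CEt^2/R^2$ for a.e. $t$. Letting $R\to\infty$ gives $\varpi=0$.

It follows that $\sqrt{\rho^n}\to\sqrt\rho$ in $L^2_{\rm loc}$, and so $\rho^n\to\rho$ in every $L^p_{\rm loc}$, $p<\infty$. We can now pass to the limit in the weak formulation, including the initial data. The energy inequality and all the bounds persist by lower semicontinuity. This proves Theorems 1 and 2. ∎

**Proof of Corollary 4.** On a fixed interval $[0,T]$, the following bounds are uniform for large $\kappa$: the energy, the local $L^p$ bounds for $\rho$, the Poincaré inequality above, and (3.7). Moreover, $\int\|\operatorname{div}u\|^2dt\le E/\kappa$.

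Along a subsequence, $u\rightharpoonup v$ in $L^2H^1_{\rm loc}$, with $\operatorname{div}v=0$. The square-root argument applies with $f=0$, because $\sqrt\rho\operatorname{div}u\to0$. It gives $\rho\to\varrho$ in every $L^p_{\rm loc}$, $p<\infty$.

The momentum $\rho u$ is bounded in $L^\infty L^{3/2}_{\rm loc}$. Its time derivative $\rho\dot u-\operatorname{div}(\rho u\otimes u)$ is bounded in $L^2(\tau,T;W^{-1,1}_{\rm loc})$. By the Aubin–Lions lemma, $\rho u\to\varrho v$ in $L^2(\tau,T;H^{-1}_{\rm loc})$. Hence $\rho u\otimes u\to\varrho v\otimes v$ in distributions. With the energy bound, this gives $\sqrt\rho\,u\to\sqrt\varrho\,v$ in $L^2_{\rm loc}$, up to $t=0$.

The induction equation and the Aubin–Lions lemma give $B\to b$ in $L^2_{\rm loc}$. We can therefore pass to the limit, since gradient terms vanish against divergence-free test fields. The final bound follows from (3.7), whose right side is independent of $\kappa$ and $T$. ∎

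## 8. Proof of Proposition 3

Choose a smooth function $0\le\psi\le1$, supported in $[1/M,1]$ and equal to $1$ on $[2/M,1/2]$, with $|\psi'(r)|\le C/r$. With $r=|x|$, set
$$u_0=v_0(r)\frac xr,\qquad v_0(r)=-\frac{c_0\,\psi(r)}{r\sqrt{\log M}} .$$
For a small absolute constant $c_0$, we have $E_0\le1$ and $\|\nabla u_0\|\le M$.

By uniqueness, the solution is radial, with $u=v(r,t)x/r$, $v(0,t)=0$ and $\omega=0$. The momentum equation becomes
$$F_r=(\rho v)_t+(\rho v^2)_r+\rho v^2/r .$$
Put $\Psi(t)=\int_0^1(1-r^2)\rho v\,dr$. Multiplying by $1-r^2$ and integrating gives
$$-F(0,t)+\frac1\pi\int_{\mathcal B_1(0)}F=\Psi'+\int_0^1\rho v^2\Big(2r+\frac{1-r^2}r\Big)dr\ge\Psi'.$$
Suppose $\rho\le\bar\rho$ on $[0,1]$, and let constants depend on $\gamma,\bar\rho$. The origin is a trajectory, so
$$\kappa\frac d{dt}\log\rho(0,t)=-F(0,t)-q(0,t)\ge\Psi'-\kappa\|\operatorname{div}u\|-C.$$
The energy inequality gives $\kappa\int_0^1\|\operatorname{div}u\|\,dt\le\sqrt\kappa$. It also gives a time $t\in(0,1]$ with $\|\nabla u(t)\|\le1$. Since $|\nabla u|\ge|v|/r$, Cauchy–Schwarz yields $|\Psi(t)|\le C$ at that time.

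On the other hand, $-\Psi(0)\ge c\sqrt{\log M}$. Integrating up to $t$, we obtain
$$\kappa\log\bar\rho\ge c\sqrt{\log M}-\sqrt\kappa-C.$$
Since $\kappa\ge1$, the proposition follows. ∎
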